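# Sharp thresholds for the chromatic number of random Borsuk graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Take $n$ uniform random points on $S^d$ and join two of them if their Euclidean distance exceeds $2-\varepsilon$. Kahle and Martinez-Figueroa located, up to a constant factor, the value of $\varepsilon$ at which the chromatic number reaches $d+2$. We show that the transition occurs at $\varepsilon=(C_d+o(1))(\log n/n)^{2/d}$, where $C_d$ is given by a deterministic variational problem. We obtain $C_1=\pi^2/4$, $C_2=2\pi/(3\sqrt3)$, and $C_d\sim\pi e/(2d)$ as $d\to\infty$. We also show that the $k$-colourability thresholds for $2\le k\le d$ are sharp along all $n$ and are separated by constant factors. Hence every value from $1$ to $d+2$ is the typical chromatic number in some regime.

## 1. Introduction

Fix $d\ge1$. Let $\rho$ denote geodesic distance and let $\sigma_d$ be the $d$-dimensional volume of $S^d$. For a finite set $X\subset S^d$ and $0<\alpha\le\pi$, let $G(X,\alpha)$ be the graph on $X$ in which $x$ and $y$ are adjacent when $\rho(x,-y)<\alpha$. The *random Borsuk graph* is $G(n,\alpha)=G(\mathcal X_n,\alpha)$, where $\mathcal X_n$ consists of $n$ independent uniform points.

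This is the graph $\mathrm{Bor}^d(\varepsilon,n)$ of [6], with $\varepsilon=2-2\cos(\alpha/2)\sim\alpha^2/4$. For small $\alpha$ its chromatic number $\chi$ is always at most $d+2$ [6, Lemma 2.3]. We write "a.a.s." for "with probability tending to 1 as $n\to\infty$".

### Previous results

Kahle and Martinez-Figueroa [6] considered $\varepsilon=C(\log n/n)^{2/d}$. They proved that a.a.s. $\chi\le d+1$ if $C$ is small enough, and a.a.s. $\chi=d+2$ if $C$ is large enough. For $d=2$ their two constants are below $0.04$ and above $58$. For $d=1$ they state the constants $\pi^2/4$ and $9\pi^2/4$. They asked for sharper constants, and whether every $k\le d+1$ is a.a.s. the chromatic number for some $\varepsilon(n)$.

The best subsequent results are due to Acitores Montero, Irlbeck, Müller and Stehlík [1]. For $d\ge2$ they proved:

- **(A)** There is $K=K(d)$ such that a.a.s. $\chi(G(n,Kn^{-1/d}))>d$.
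- **(B)** Two-colourability has a sharp threshold at $\alpha=c_2n^{-1/d}$, for a constant $c_2=c_2(d)>0$.
- **(C)** For $3\le k\le d+1$, $k$-colourability has a sharp threshold when $n$ is restricted to a certain set of density one. The threshold sequence is not identified.

They conjectured that these thresholds are sharp without the restriction on $n$. They left the second question of [6] open for $3\le k\le d$.

### New results

Let $Q=[-\frac12,\frac12]^{d+1}$. For $y\in Q$ put
$$w(y)=\mathbf 1\{\max_i y_i<\tfrac12\}+\mathbf 1\{\min_i y_i>-\tfrac12\},\qquad Y=\{y\in Q:w(y)=0\}.$$
The set $Y$ is a topological $(d-1)$-sphere (see Section 2).

**Definition.** A *defect* is a map $f:B\to Q$, defined on a closed ball $B\subset\mathbb R^d$ of any radius, such that every coordinate $f_i$ is 1-Lipschitz, $f(\partial B)\subset Y$, and $f:\partial B\to Y$ has odd degree. Put
$$\operatorname{cost}(f)=\int_B w(f(x))\,dx,\qquad V_d=\inf\{\operatorname{cost}(f): f\text{ is a defect}\}.$$
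For $d=1$, a map between 0-spheres is said to have odd degree if it is a bijection.

Informally, $f_i(x)=\frac12$ means that colour $i$ is available at $x$, and $f_i(x)=-\frac12$ means that it is available at the antipode of $x$. The cost is the total volume on which no colour is available.

**Theorem 1.** Let $d\ge1$ and $\gamma>0$ be fixed.

(a) If $\gamma<\sigma_d/V_d$ and $n\alpha^d\le\gamma\log n$, then a.a.s. $\chi(G(n,\alpha))\le d+1$.

(b) If $\gamma>\sigma_d/V_d$ and $n\alpha^d\ge\gamma\log n$, then a.a.s. $\chi(G(n,\alpha))\ge d+2$.

Thus the gap in [6] closes at the single constant $C_d=\frac14(\sigma_d/V_d)^{2/d}$.

**Theorem 2.** We have $V_1=2$ and $V_2=3\sqrt3/2$. For every $d\ge1$,
$$2\sqrt{d+1}\,(1+1/d)^{-d/2}\le V_d\le\exp(2d^{2/3}).\tag{1}$$
Consequently $C_1=\pi^2/4$, $C_2=2\pi/(3\sqrt3)=1.209\ldots$, and $C_d\sim\pi e/(2d)$ as $d\to\infty$.

For the remaining thresholds, let $\tau_k(X)$ be the largest $\alpha\in[0,\pi]$ for which $G(X,\alpha)$ is $k$-colourable.

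**Theorem 3.** Let $d\ge2$. There are deterministic sequences $a_2(n),\dots,a_d(n)$, bounded away from $0$ and $\infty$, and a constant $\delta_0>0$ such that:

(a) $n^{1/d}\tau_k(\mathcal X_n)-a_k(n)\to0$ in probability for $2\le k\le d$;

(b) $a_{k+1}(n)\ge a_k(n)+\delta_0$ for $2\le k<d$ and all large $n$.

Theorems 1 and 3(a) remove the restriction on $n$ from (C) for every $k$. Moreover, for $3\le k\le d$ the choice $\alpha=\frac12(a_{k-1}(n)+a_k(n))n^{-1/d}$ gives $\chi=k$ a.a.s. Together with the cases $k\in\{1,2,d+1\}$ settled in [1], this answers the second question of [6].

We do not evaluate $V_d$ exactly for $d\ge3$. Nor do we prove the further conjecture of [1] that $a_k(n)$ converges for $3\le k\le d$.

Two recent preprints are used as inputs. Theorem 3 uses (A) and (B). The bound $V_2\ge3\sqrt3/2$ uses the proof of Šverák's conjecture in [2]. Nothing else depends on [2], and without it our arguments give $4/\sqrt3\le V_2\le3\sqrt3/2$.

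## 2. Topological preliminaries

A map $f$ is *odd* if $f(-x)=-f(x)$. Let $\bar y$ be the orthogonal projection of $y\in\mathbb R^{d+1}$ onto $E=\{z:\sum z_i=0\}\cong\mathbb R^d$. The map $y\mapsto\bar y/|\bar y|$ is an odd bi-Lipschitz homeomorphism from $Y$ to the unit sphere of $E$. Its inverse is
$$z\mapsto\frac{z-\frac12(\max z_i+\min z_i)(1,\dots,1)}{\max z_i-\min z_i}.$$

We use the basic properties of degree, including Borsuk's theorem that an odd map between spheres of equal dimension has odd degree.

**Lemma 4.** Every Lipschitz map $\phi:S^{d-1}\to Y$ of odd degree is joined by a Lipschitz homotopy in $Y$ to an odd map.

*Proof.* For $d=1$ the map is already odd. For $d\ge2$, identify $Y$ with $S^{d-1}\subset\mathbb C\times\mathbb R^{d-2}$ and let $m=\deg\phi$. The map $(re^{i\theta},z)\mapsto(re^{im\theta},z)$ is odd and Lipschitz, and has degree $m$. By Hopf's theorem it is homotopic to $\phi$. Homotopic Lipschitz maps between spheres are Lipschitz homotopic, by smooth approximation. ∎

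**Lemma 5.** Let $f:S^d\to Q$ be continuous and odd. Let $\pm B_1,\dots,\pm B_m$ be $2m$ pairwise disjoint closed caps, and suppose that $f$ takes values in $Y$ outside their interiors. Then $f:\partial B_j\to Y$ has odd degree for some $j$.

*Proof.* The odd map $\bar f:S^d\to E$ is a section of the rank $d$ vector bundle $(S^d\times E)/\pm$ over $\mathbb{RP}^d$. All sections have the same mod 2 intersection number with the zero section. This number is 1, because the section $x\mapsto(x_1,\dots,x_d)$ has exactly one zero in $\mathbb{RP}^d$, and that zero is transverse.

The zeros of $\bar f$ lie inside the images of the $B_j$. The contribution of $B_j$ to the intersection number is the degree of $\bar f/|\bar f|$ on $\partial B_j$. So these degrees have odd sum. ∎

## 3. Proof of Theorem 1

We use $0<V_d<\infty$, which is proved independently in Section 4. By monotonicity we may assume $n\alpha^d=\gamma\log n$.

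Dilate the sphere by $R=1/\alpha$ and call the result $M$. In this section distances $\rho$ and volumes $|\cdot|$ are measured on $M$, so adjacency means $\rho(x,-y)<1$. Call a set *empty* if it contains no vertex. A set of volume $v=O(1)$ is empty with probability
$$\Big(1-\frac{v}{\sigma_dR^d}\Big)^n=(1+o(1))\,n^{-\gamma v/\sigma_d}.\tag{2}$$

In polar coordinates $(t,u)\in[0,\pi R]\times S^{d-1}$ about a point of $M$, the metric is $dt^2+R^2\sin^2(t/R)\,du^2$. So the exponential map is 1-Lipschitz, and its Jacobian is $1-o(1)$ on balls of bounded radius.

### 3.1. Part (a)

The argument refines the empty-cap argument of [6]. Choose a defect $f$ of cost less than $\sigma_d/\gamma$. After a slight dilation of its domain, we may assume that its coordinates are $\theta$-Lipschitz for some $\theta<1$ and that its cost $v$ still satisfies $v<\sigma_d/\gamma$. Let the domain be $B(0,r)$.

By Lemma 4 there is a Lipschitz map $h:[0,1]\times S^{d-1}\to Y$ such that $h(0,u)=f(ru)$ and $h(1,\cdot)$ is odd. On the hemisphere centred at a point $p\in M$, define
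$$F(t,u)=\begin{cases}f(\min(t,r)\,u),&0\le t\le\pi R/4,\\[2pt] h\big(\tfrac{4t}{\pi R}-1,\,u\big),&\pi R/4\le t\le\pi R/2.\end{cases}$$
This map is odd on the equator, so it extends to a continuous odd map $F:M\to Q$.

On the first region the local Lipschitz constant of each $F_i$ is at most $\theta r/(R\sin(r/R))=\theta+o(1)$. On the second it is $O(1/R)$. Hence for large $n$ every $F_i$ is 1-Lipschitz on $M$.

Let $H=\{x\in M:\max_iF_i(x)<\frac12\}$. It is contained in $B(p,r)\cup B(-p,r)$, and by oddness
$$|H|=\int_{B(p,r)}w(F)\le v.$$
Suppose that $H$ is empty. Give each vertex $x$ a colour $i$ with $F_i(x)=\frac12$. If $x$ and $y$ both have colour $i$, then
$$\rho(x,-y)\ge F_i(x)-F_i(-y)=1.$$
So this is a proper $(d+1)$-colouring. The same conclusion holds if any rotated copy of $H$ is empty.

There are $\Omega(R^d)=\Omega(n/\log n)$ pairwise disjoint rotated copies of $H$. By (2) and $\gamma v/\sigma_d<1$, the expected number of empty copies tends to infinity. The events that two of these copies are empty are nonpositively correlated, since $(1-2a)^n\le(1-a)^{2n}$ for $0\le a\le\frac12$. By Chebyshev's inequality, a.a.s. some copy is empty. ∎

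### 3.2. Part (b)

Choose $v$ with $\sigma_d/\gamma<v<V_d$. Then choose $\delta\in(0,\frac14)$ so that $s=1-2\delta$ satisfies $v<s^dV_d$. Put
$$U=\{x\in M:\rho(x,\mathcal X_n)>\delta\}.$$

**Step 1: there is little empty volume near any antipodal pair.** Partition $M$ into the Voronoi cells of a maximal $\delta/2$-separated set. There are $O(R^d)=O(n)$ cells. Each has diameter at most $\delta$ and volume at least some $b=b(\delta,d)>0$. Every cell meeting $U$ is empty.

Put $N=\lceil v/b\rceil$ and $L=4N\delta$. We claim that a.a.s. the following holds.

> $(*)$ For every closed ball $B\subset M$ of radius at most $L$, the empty cells meeting $B\cup-B$ have total volume at most $v$. In particular there are at most $N$ of them.

Indeed, fix the cell containing the centre of $B$. Only $O(1)$ cells can then meet $B\cup-B$, so there are $O(1)$ subfamilies to consider. By (2), a subfamily of total volume greater than $v$ is empty with probability $O(n^{-\gamma v/\sigma_d})$. So $(*)$ fails with probability $O(n^{1-\gamma v/\sigma_d})=o(1)$. From now on assume $(*)$.

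**Step 2: enclosing $U$ in disjoint balls.** We use the ball-merging procedure familiar from Ginzburg–Landau theory [5, 10]. Work in the projective space $M/\pm$. For each empty cell, take a closed ball of radius $2\delta$ centred at a point of its image.

Whenever two balls of radii $r_1,r_2$ meet, replace them by one ball of radius $r_1+r_2$ containing both. A suitable centre lies on a shortest path between the two old centres. A ball formed from $j$ initial balls has radius $2j\delta$, and its preimage in $M$ contains $j$ distinct empty cells.

By induction we always have $j\le N$. To see this, note that merging balls with $j_1,j_2\le N$ gives a ball of radius at most $L$, so $(*)$ forces $j_1+j_2\le N$.

When the procedure stops, lift the balls to $M$. For large $n$ we obtain pairwise disjoint closed balls $\pm B_1,\dots,\pm B_m$, of radius at most $L$, whose interiors cover $U\cup-U$.

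**Step 3: a colouring yields a defect of small cost.** Suppose that the graph has a proper $(d+1)$-colouring. Let $A_i$ be the closed $\delta$-neighbourhood of the $i$th colour class. Then $\rho(A_i,-A_i)\ge s$ and $\bigcup_i A_i=M\setminus U$. With the convention $\rho(x,\emptyset)=\infty$, define
$$f_i(x)=\Big(\frac12-\frac{\rho(x,A_i)}s\Big)_+-\Big(\frac12-\frac{\rho(x,-A_i)}s\Big)_+.$$
The two terms are never both positive. So $f_i$ is odd, takes values in $[-\frac12,\frac12]$, and equals $\frac12$ on $A_i$.

The function $f_i$ is also $(1/s)$-Lipschitz. The only case needing a check is $f_i(x)>0>f_i(y)$, where
$$f_i(x)-f_i(y)=\frac{s-\rho(x,A_i)-\rho(y,-A_i)}s\le\frac{\rho(x,y)}s.$$

The map $f=(f_1,\dots,f_{d+1})$ satisfies $w(f)\le\mathbf 1_U+\mathbf 1_{-U}$. By Lemma 5, it has odd degree on some $\partial B_j$. By $(*)$,
$$\int_{B_j}w(f)\le|U\cap(B_j\cup-B_j)|\le v.$$
Let $p$ be the centre of $B_j$. Then $z\mapsto f(\exp_p(sz))$, on the corresponding Euclidean ball, is a defect. Its cost is at most $(1+o(1))s^{-d}v$, which is less than $V_d$ for large $n$. This contradicts the definition of $V_d$. ∎

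## 4. Proof of Theorem 2

For a defect $f$, let $N(x)$ be the number of indices $i$ with $|f_i(x)|<\frac12$. A Lipschitz function has zero gradient almost everywhere on each level set. So at almost every $x$, at most $N(x)$ of the gradients $\nabla f_i(x)$ are nonzero. Directly from the definition of $w$,
$$w(f(x))=1\ \text{ if }N(x)=d,\qquad w(f(x))=2\ \text{ if }N(x)=d+1.\tag{3}$$

Deleting any one coordinate maps $Y$ into the boundary of $[-\frac12,\frac12]^d$. This map is odd, so it has odd degree. We write $[t]$ for the point of $[-\frac12,\frac12]$ nearest to $t$.

### 4.1. The lower bound in (1)

Let $f:B\to Q$ be a defect. Let $f^{(j)}$ be $f$ with its $j$th coordinate deleted, and let $J_j=\det Df^{(j)}$. The map $f^{(j)}$ sends $\partial B$ to the boundary of the cube $[-\frac12,\frac12]^d$ with odd degree. It therefore maps $B$ onto that cube. By the area formula, $\int_B|J_j|\ge1$.

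We bound $\sum_j|J_j|$ almost everywhere. If $N<d$, every $J_j$ vanishes. If $N=d$, at most one is nonzero, and its absolute value is at most 1 by Hadamard's inequality. If $N=d+1$, then Cauchy–Schwarz, Cauchy–Binet and the AM–GM inequality give
$$\sum_j|J_j|\le\sqrt{(d+1)\det(Df^{\mathsf T}Df)}\le\beta:=\sqrt{d+1}\,(1+1/d)^{d/2},$$
because $\operatorname{tr}(Df^{\mathsf T}Df)\le d+1$.

Since $\beta\ge2$, (3) shows that $\sum_j|J_j|\le\frac\beta2w(f)$ in every case. Integrating gives $\operatorname{cost}(f)\ge2(d+1)/\beta$, which is the lower bound in (1). In particular $V_1\ge2$ and $V_2\ge4/\sqrt3$.

### 4.2. Upper bounds

Let $O=[-\frac12,\infty)^d$ and define
$$f_i(x)=[x_i]\quad(1\le i\le d),\qquad f_{d+1}(x)=[\operatorname{dist}(x,O)-\tfrac12].$$
Then $\min_if_i=-\frac12$ everywhere, and $\max_if_i<\frac12$ exactly on the bounded set
$$H=\{x:\ x_i<\tfrac12\text{ for all }i,\ \operatorname{dist}(x,O)<1\}.$$
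On a large sphere about the origin, $f$ takes values in $Y$ and $f^{(d+1)}$ is odd. By multiplicativity of degree, $f$ has odd degree there. Hence $V_d\le|H|$.

For $d=1$ we have $|H|=2$, so $V_1=2$. In general, for every $\lambda>0$,
$$|H|\le\int_{(-\infty,1/2)^d}e^{\lambda(1-\operatorname{dist}(x,O)^2)}dx=e^\lambda\Big(1+\int_0^\infty e^{-\lambda t^2}dt\Big)^d\le e^{\lambda+d/\sqrt\lambda}.$$
Taking $\lambda=d^{2/3}$ completes the proof of (1). It follows that $V_d^{1/d}\to1$. Stirling's formula gives $\sigma_d^{2/d}\sim2\pi e/d$, and so $C_d\sim\pi e/(2d)$.

For $d=2$, let $v_1,v_2,v_3\in\mathbb C=\mathbb R^2$ be the cube roots of unity, and put $f_i(x)=[\langle x,v_i\rangle]$ on $B(0,2)$. The sets $\{\max f_i<\frac12\}$ and $\{\min f_i>-\frac12\}$ are equilateral triangles centred at the origin, with inradius $\frac12$. Each has area $3\sqrt3/4$. The map $f$ is odd, so it is a defect, and $V_2\le3\sqrt3/2$.

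### 4.3. The two triangles are optimal

For a Lipschitz map $\Psi:\mathbb C\to\mathbb C$, let $\partial\Psi$ and $\bar\partial\Psi$ be its Wirtinger derivatives. The operator norm of $D\Psi$ is $|\partial\Psi|+|\bar\partial\Psi|$, and $\det D\Psi=|\partial\Psi|^2-|\bar\partial\Psi|^2$. The Burkholder–Šverák function is
$$\mathcal L(D\Psi)=\begin{cases}|\partial\Psi|^2-|\bar\partial\Psi|^2,&|\partial\Psi|+|\bar\partial\Psi|\le1,\\ 2|\partial\Psi|-1,&\text{otherwise.}\end{cases}$$
The following inequality is Šverák's conjecture [3, Conjecture 1]. It is the case at the zero matrix of the quasiconvexity of $\mathcal L$, proved in [2, Theorem 1].

**Theorem ([2]).** Every compactly supported Lipschitz map $\Psi:\mathbb C\to\mathbb C$ satisfies $\int_{\mathbb C}\mathcal L(D\Psi)\ge0$.

Let $f$ be a defect on $B=B(0,r)\subset\mathbb C$. Extend it by $f(x)=f(rx/|x|)$ for $|x|>r$. The coordinates remain 1-Lipschitz, and $N\le1$ outside $B$. Put
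$$\Phi=f_1v_1+f_2v_2+f_3v_3.$$

The set $Y$ is a cycle of six edges of the cube $Q$. The map $y\mapsto\sum y_iv_i$ sends it homeomorphically onto the boundary of the regular hexagon with vertices $\pm v_1,\pm v_2,\pm v_3$. This hexagon has area $3\sqrt3/2$, and $\Phi|_{\partial B}$ winds around it an odd number $m$ of times. After reflecting the domain if necessary, we have $m\ge1$. Therefore
$$\int_B\det D\Phi=m\cdot\frac{3\sqrt3}2\ge\frac{3\sqrt3}2.\tag{4}$$

Each $f_i$ is real-valued, so $|\partial f_i|=|\bar\partial f_i|=\frac12|\nabla f_i|\le\frac12$. Almost everywhere on $\{N\le1\}$ we thus have $|\partial\Phi|=|\bar\partial\Phi|\le\frac12$, and so $\mathcal L(D\Phi)=0$. Almost everywhere on $\{N\ge2\}$ we have $|\partial\Phi|\le N/2$, and so $\mathcal L(D\Phi)\le\max(1,N-1)=N-1$. By (3),
$$\mathcal L(D\Phi)\le w(f)\quad\text{almost everywhere.}\tag{5}$$

Let $\zeta$ be a Lipschitz function equal to 1 on $[0,1]$ and to 0 on $[2,\infty)$. For $S>r$ put $\Psi(x)=\zeta(|x|/S)\Phi(x)$. On $r<|x|<S$ we have $\|D\Psi\|\le1$, since $N\le1$ there. On $|x|>S$ we have $\|D\Psi\|=O(1/S)$.

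So for large $S$, $\mathcal L(D\Psi)=\det D\Psi$ almost everywhere outside $B$. Also $\int_{\mathbb C}\det D\Psi=0$, because $\Psi$ has compact support. The theorem of [2], together with (4) and (5), now gives
$$0\le\int_{\mathbb C}\mathcal L(D\Psi)=\int_B\mathcal L(D\Phi)-\int_B\det D\Phi\le\operatorname{cost}(f)-\frac{3\sqrt3}2.$$
Hence $V_2=3\sqrt3/2$. The values of $C_1$ and $C_2$ follow from $\sigma_1=2\pi$ and $\sigma_2=4\pi$. ∎

## 5. Proof of Theorem 3

In this section $d\ge2$, $R=n^{1/d}$ and $M=RS^d$. All distances, including the parameter of $G(X,\cdot)$ and the quantity $\tau_k$, are measured on $M$. Let $\nu$ be the uniform measure on $M$ of total mass $n$.

For $t\in[\frac12,2]$ let $\Pi_t$ be a Poisson process of intensity $t\nu$. We realise $\mathcal X_n$ and all the $\Pi_t$ as initial segments of one i.i.d. sequence, with $\Pi_t$ increasing in $t$.

Fix $2\le k\le d$ and let $K$ be as in (A). For finite $\omega\subset M$ put
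$$T(\omega)=\min(\tau_k(\omega),K),\qquad u_\omega(x)=T(\omega)-T(\omega\cup\{x\}),\qquad m(t)=\mathbb E\,T(\Pi_t).$$
The function $T$ is decreasing in $\omega$ and invariant under isometries, and $0\le u_\omega\le K$. Moreover,
$$|T(\omega)-T(\omega')|\le2h\quad\text{if }\omega,\omega'\text{ are at Hausdorff distance at most }h.\tag{6}$$
This holds because a nearest-point map is a graph homomorphism $G(\omega',a-2h)\to G(\omega,a)$.

We use the Mecke formula, the Poincaré inequality and the Margulis–Russo formula for Poisson processes [8, Chapters 4, 18, 19]. The last of these reads
$$-m'(t)=\int_M\mathbb E\,u_{\Pi_t}(x)\,d\nu(x).$$

The restriction on $n$ in (C) arises because [1] could not exclude jumps of the threshold under small changes in the number of points. The next lemma provides the control that we need.

### 5.1. The effect of one extra point

**Lemma 6.** Uniformly in $x\in M$ and $t\in[\frac12,2]$, we have $\mathbb E\,u_{\Pi_t}(x)=O((\log n)^{1/d}/n)$. Hence $|m'(t)|=O((\log n)^{1/d})$.

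*Proof.* The value $T(\omega)$ is either $K$ or one of the numbers $\rho(y,-z)$ with $y,z\in\omega$. Call $y\in\omega$ *critical* if $T(\omega)=\rho(y,-z)$ for some $z\in\omega$. Almost surely distinct unordered pairs of points of $\Pi_t$ give distinct distances, so $\Pi_t$ has at most two critical points.

By (6), $u_\omega$ is 2-Lipschitz. It takes only finitely many values on the set of $x$ that are not critical in $\omega\cup\{x\}$. So its gradient vanishes almost everywhere on that set. Writing $u=u_{\Pi_t}$, the Mecke formula gives
$$\mathbb E\int_M|\nabla u|\,d\nu\le\frac2t\,\mathbb E\,\#\{\text{critical points of }\Pi_t\}\le8.$$

By symmetry, $\mathbb E|u(x)-u(y)|$ depends only on $\rho(x,y)$. Integrate $|\nabla u|$ along an independent, uniformly random geodesic segment of that length. Each point of the segment is uniform on $M$, so
$$\mathbb E|u(x)-u(y)|\le8\rho(x,y)/n.\tag{7}$$

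An open ball of radius $K$ misses $\Pi_t$ with probability at least some constant $q>0$. Let $J=\lceil8q^{-1}\log n\rceil$. Choose $2K$-separated points $y_1,\dots,y_J$ within distance $O((\log n)^{1/d})$ of $x$.

Call $j$ *free* if the open ball $B(-y_j,K)$ misses $\Pi_t$. In that case $y_j$ is an isolated vertex of $G(\Pi_t\cup\{y_j\},K)$, so $u(y_j)=0$. The indices are free independently. By Chernoff's bound, at least $qJ/2$ of them are free, except with probability at most $e^{-qJ/8}\le1/n$. When this happens,
$$u(x)\le\frac2{qJ}\sum_{j=1}^J|u(x)-u(y_j)|.$$
On the exceptional event, $u(x)\le K$. Taking expectations and using (7) proves the lemma. ∎

### 5.2. Concentration

Put $\eta=(\log n)^{-2/3}$. Since $d\ge2$, Lemma 6 gives
$$m(1-\eta)-m(1+\eta)=o(1).\tag{8}$$

**Lemma 7.** $\mathbb E|T(\Pi_1)-m(1)|\to0$.

*Proof.* We discretise in a way that preserves a large symmetry group, and then apply the method of Kahn–Kalai–Linial and Friedgut–Kalai [7, 4]. Fix $h\in(0,1)$. Implied constants may depend on $h$.

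**Step 1: symmetric cells.** Let $W=\{x\in M:x_1^2+x_2^2<R\}$, so that $\nu(W)=O(n/R)$. Let $\Gamma$ be the cyclic group of rotations of the $(x_1,x_2)$-plane of order $b=\lfloor\sqrt R\rfloor$. Every orbit outside $W$ consists of $b$ points at mutual distances at least $2\sqrt R\sin(\pi/b)>h$.

Take a maximal $\Gamma$-invariant $h$-separated set $Z\subset M\setminus W$. By maximality, every point of $M\setminus W$ is within distance $h$ of $Z$. For $z\in Z$, let $D_z$ be the set of points within distance $h$ of $z$ that are strictly closer to $z$ than to any other point of $Z$.

The cells $D_z$ are disjoint and are permuted by $\Gamma$. Each $D_z$ contains the open ball $B(z,h/2)$. The remainder $W'=M\setminus\bigcup_zD_z$ is $\Gamma$-invariant, and $\nu(W')\le\nu(W)$.

Let $\xi^t_z$ be the indicator that $\Pi_t$ meets $D_z$. For fixed $t$ these bits are independent, with means $p_z(t)=1-e^{-t\nu(D_z)}$. The numbers $p_z(t)$, $1-p_z(t)$ and $p_z'(t)$ are all bounded below by a positive constant depending only on $h$ and $d$. For $\xi\in\{0,1\}^Z$ define
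$$g(\xi)=\mathbb E\,T\big(\{z:\xi_z=1\}\cup(\Pi_1\cap W')\big),$$
and put $\mu(t)=\mathbb E\,g(\xi^t)$. The function $g$ is decreasing and $\Gamma$-invariant, and takes values in $[0,K]$.

**Step 2: $g$ approximates $T$.** Apply the Poincaré inequality to the process on $W'$. By Lemma 6,
$$\mathbb E\operatorname{Var}\big(T(\Pi_1)\mid\Pi_1\setminus W'\big)\le\int_{W'}\mathbb E\,u_{\Pi_1}(x)^2\,d\nu(x)=O\Big(\frac{(\log n)^{1/d}}R\Big)=o(1).$$
By (6), $\mathbb E[T(\Pi_1)\mid\Pi_1\setminus W']$ differs from $g(\xi^1)$ by at most $2h$. Hence $\mathbb E|T(\Pi_1)-g(\xi^1)|\le2h+o(1)$.

For $t\in[1,1+\eta]$, (6) and monotonicity give $\mu(1)\le m(1)+2h$ and $\mu(t)\ge m(t)-2h$. So by (8),
$$\mathbb E|g(\xi^1)-g(\xi^t)|=\mu(1)-\mu(t)\le4h+o(1).$$
Thus, uniformly for $t\in[1,1+\eta]$,
$$\mathbb E|T(\Pi_1)-g(\xi^t)|\le6h+o(1).\tag{9}$$

**Step 3: $g(\xi^t)$ has small variance for some $t$.** By the mean value theorem, there is $t\in[1,1+\eta]$ with $-\mu'(t)\le K/\eta$. We work with the law of $\xi^t$ for this $t$.

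Let $I_z$ be the expected absolute difference between the values of $g$ with bit $z$ set to 0 and set to 1. Since $-\mu'(t)=\sum_zp_z'(t)I_z$, we have
$$I:=\sum_zI_z=O((\log n)^{2/3}).$$
The numbers $I_z$ are constant on $\Gamma$-orbits, so $I_z\le I/b$.

Hypercontractivity for independent bits with means bounded away from 0 and 1 [9, Chapter 10] gives a constant $A=A(h,d)$ such that $\|\varphi\|_4\le A^\ell\|\varphi\|_2$ for every polynomial $\varphi$ of degree at most $\ell$. By duality, the orthogonal projection $P_\ell$ onto these polynomials satisfies $\|P_\ell\varphi\|_2\le A^\ell\|\varphi\|_{4/3}$ for every $\varphi$.

Let $\Delta_zg$ be $g$ minus its average over bit $z$. Then $|\Delta_zg|\le K$ and $\|\Delta_zg\|_1\le I_z$. In the orthonormal product basis, indexed by sets $S\subset Z$, the function $\Delta_zg$ consists of the terms of $g$ with $z\in S$. Separating the terms with $|S|>\ell$ from those with $1\le|S|\le\ell$, we obtain
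$$\begin{aligned}\operatorname{Var}g&\le\frac1\ell\sum_z\|\Delta_zg\|_2^2+\sum_z\|P_\ell\Delta_zg\|_2^2\\&\le\frac{KI}\ell+A^{2\ell}K^{1/2}\sum_zI_z^{3/2}\ \le\ \frac{KI}\ell+\frac{A^{2\ell}K^{1/2}I^{3/2}}{\sqrt b}.\end{aligned}$$
Take $\ell=\lceil(\log n)^{3/4}\rceil$. Both terms tend to zero, since $A^{2\ell}=n^{o(1)}$ and $b\sim n^{1/(2d)}$.

By (9), it follows that $\mathbb E|T(\Pi_1)-\mu(t)|\le6h+o(1)$. Therefore $\mathbb E|T(\Pi_1)-m(1)|\le12h+o(1)$. Since $h$ was arbitrary, the lemma follows. ∎

*Proof of Theorem 3(a).* Set $a_k(n)=m(1)$. A.a.s. $\Pi_{1-\eta}\subset\mathcal X_n\subset\Pi_{1+\eta}$. In that case both $T(\mathcal X_n)$ and $T(\Pi_1)$ lie between $T(\Pi_{1+\eta})$ and $T(\Pi_{1-\eta})$. By (8), Markov's inequality and Lemma 7, $T(\mathcal X_n)-a_k(n)\to0$ in probability.

By (A), a.a.s. $T(\mathcal X_n)=\tau_k(\mathcal X_n)$, which gives (a) after undoing the dilation. Finally, $a_k(n)\le K$, and $\liminf a_k(n)\ge c_2>0$ by (B). ∎

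### 5.3. Separation of the thresholds

**Lemma 8.** For every sufficiently small fixed $\delta>0$ and every sequence $a=a(n)\in(0,K]$, a.a.s.
$$\chi(G(\mathcal X_n,a+\delta))\le\chi(G(\mathcal X_n,a))+1.$$

*Proof.* Call an edge $xy$ *new* if $a\le\rho(x,-y)<a+\delta$. Let $Z$ now denote the set of endpoints of new edges.

It suffices to show that $G(Z,a+\delta)$ is a.a.s. bipartite. Indeed, one side of a bipartition is an independent set that meets every new edge. Starting from a proper colouring of $G(\mathcal X_n,a)$, we may recolour that set with one extra colour.

Assume $\delta<1$ and put $r=K+1$. Let $\bar\rho(x,y)=\min(\rho(x,y),\rho(x,-y))$ be the projective distance. Call two new edges *linked* if some endpoint of one is within $\bar\rho$-distance $r$ of some endpoint of the other. In particular, new edges that share a vertex are linked.

Suppose that $G(Z,a+\delta)$ has an odd cycle $z_0,z_1,\dots,z_m=z_0$. The points $(-1)^jz_j$ move from $z_0$ to $-z_0$ in steps of length less than $r$. So some $z_j$ satisfies $\bar\rho(z_0,z_j)\ge\pi R/2-r$.

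Choose a new edge at each vertex of the cycle. Consecutive choices are equal or linked. Hence the graph of links contains a shortest path $e_0,e_1,\dots$ of length $\Omega(R)$. Since it is a shortest path, the edges $e_0,e_2,e_4,\dots$ are pairwise vertex-disjoint.

Put $J=\lceil2\log_2n\rceil$. For large $n$ we obtain $2J$ distinct vertices $x_1,y_1,\dots,x_J,y_J$ such that every $x_iy_i$ is new and $\bar\rho(x_i,x_{i+1})\le5r$ for $i<J$.

There is $C=C(K,d)\ge1$ such that, for every $x\in M$,
$$\nu\{y:a\le\rho(x,-y)<a+\delta\}\le C\delta,\qquad\nu\{y:\bar\rho(x,y)\le5r\}\le C.$$
The vertices are independent with law $\nu/n$, so the expected number of such sequences is at most $n(C^2\delta)^J$. If $C^2\delta\le\frac12$, this is at most $1/n$. ∎

*Proof of Theorem 3(b).* Fix $\delta<c_2$ as in Lemma 8, and take $a=a_k(n)-\delta/3$. By part (a), a.a.s. $G(\mathcal X_n,a)$ is $k$-colourable. By Lemma 8, a.a.s. $\tau_{k+1}(\mathcal X_n)\ge a_k(n)+2\delta/3$. Part (a) for $k+1$ then gives $a_{k+1}(n)\ge a_k(n)+\delta/2$ for all large $n$. ∎
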